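\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Linear series with incidence conditions, without degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Farkas and Lian for the number of maps from a general pointed curve to projective space taking prescribed values at the marked points. The curve stays smooth throughout. Restricting sections to $d+1$ points realizes $G^r_d(C)$ as a zero locus in a bundle over the Jacobian with fibre $\Gr(r+1,d+1)$, and the Schubert calculus formula is read off from its class.
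\end{abstract}

\maketitle

\section{Introduction}

When a general curve $C$ of genus $g$ carries finitely many linear series of type $g^r_d$, their number is an intersection number on the Grassmannian $\Gr(r+1,d+1)$. Castelnuovo \cite{castelnuovo} found this by specializing $C$ to a nodal rational curve, and his method was made rigorous by Griffiths and Harris \cite{GH}. When the series move in a family, one can cut the family down to a finite set by prescribing values of the corresponding maps to $\bP^r$. For $r=1$, this problem was studied by Tevelev \cite{tevelev} and solved by Cela-Pandharipande-Schmitt \cite{cps}. Farkas and Lian \cite{FL} took it up for arbitrary $r$.

We work over $\bC$. Fix $g\ge0$ and $r,d\ge1$ such that
\[
n:=d+\frac dr-g+1
\]
is an integer. The dimension of the variety $G^r_d(C)$ of linear series is then
\begin{equation}\label{eq:rho}
\rho:=\rho(g,r,d)=(r+1)(d-r)-rg=r(n-r-2).
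\end{equation}
Given a general pointed curve $(C,x_1,\ldots,x_n)$ and general points $y_1,\ldots,y_n\in\bP^r$, let $L_{g,r,d}$ be the number of morphisms $f\colon C\to\bP^r$ of degree $d$ with $f(x_i)=y_i$ for all $i$. This is also the degree of the evaluation map from $G^r_d(C)$ to the moduli space of $n$ points in $\bP^r$. We assume throughout that $n\ge r+2$. (Otherwise $G^r_d(C)$ is empty, the degree is zero, and the sum in \eqref{eq:main} below is empty as well.) The purpose of this note is to reprove the two principal results of \cite{FL}.

\begin{thm}[{\cite[Theorem 1.1]{FL}}]\label{thm:large}
If $d\ge rg+r$, then $L_{g,r,d}=(r+1)^g$.
\end{thm}

Let $\cS$ be the tautological subbundle on $\Gr(r+1,d+1)$. With the usual notation for Schubert classes, we have $c(\cS)^{-1}=1+\sigma_1+\sigma_2+\cdots$ and $c_r(\cS^\vee)=\sigma_{1^r}$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 1.2]{FL}}]\label{thm:main}
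Assume that one of the following holds:
\begin{itemize}
\item $d\ge rg+r$,
\item $n=r+2$, that is, $d=r+\frac{rg}{r+1}$,
\item $r=1$.
\end{itemize}
Then
\begin{equation}\label{eq:main}
L_{g,r,d}=\int_{\Gr(r+1,d+1)}\sigma_{1^r}^g\cdot\sum_{\alpha_0+\cdots+\alpha_r=(r+1)(d-r)-rg}\sigma_{\alpha_0}\cdots\sigma_{\alpha_r}.
\end{equation}
\end{thm}

The proof in \cite{FL} degenerates $C$ to a flag curve. It relies on limit linear series and their smoothing, on the transversality of Schubert varieties for osculating flags, and on estimates of the ramification of degenerate solutions in genus zero. We replace all of this by two observations on the smooth curve.

First, a section of a line bundle of degree $d$ is determined by its values at $d+1$ points. This accounts for the Grassmannian in \eqref{eq:main}. The obstruction to realizing given values lies in a bundle of rank $g$ over the Jacobian, and each of its Chern roots contributes one factor $\sigma_{1^r}$, see \S\ref{sec:reduction}. Second, the three hypotheses have a common consequence: no divisor of a $g^r_d$ contains $n-1$ general points. This rules out all degenerate solutions at once, see \S\ref{sec:count}. Theorem \ref{thm:large} then follows from Theorem \ref{thm:main} by the Cauchy identity, see \S\ref{sec:schur}. The only deep input is the Brill-Noether-Petri theorem, which \cite{FL} already uses to set up the problem.

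\vskip 4pt
\noindent{\bf Relation to other work.} Lian \cite{lian_coll} has determined $L_{g,r,d}$ for all $d$, using complete collineations together with limit linear series; see \cite{LS} for a combinatorial form of the answer. We do not treat the cases lying outside Theorem \ref{thm:main}. In large degree, computing over the Jacobian of a fixed curve goes back to Bertram-Daskalopoulos-Wentworth \cite{bdw}; see also \cite{lian_hyp}.

The construction in \S\ref{sec:reduction} is a variation on the classical one of Kempf \cite{kempf} and Kleiman-Laksov \cite{KL}, as presented in \cite[Chapter IV]{ACGH}. There one adds a divisor of large degree, whereas we subtract one of degree exactly $d+1$. The projective bundle of \S\ref{sec:count} is the genus $g$ version of the incidence correspondence in \cite[\S3.2]{FL}, and bundles of this kind over spaces of linear series appear as \emph{augmented quasimaps} in the work of Cela and Lian \cite{CL}. From \cite[\S3.1]{FL} we also take the parameter count for base points, and the remark that a degenerate solution vanishes at most of the $x_i$. The identity of \S\ref{sec:schur} is known in the form stated: it appears in \cite[\S4]{FL}, and was proved via the RSK correspondence by Gillespie and Reimer-Berg \cite{grb}. Our derivation of it is a symmetric function counterpart of theirs.

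\section{Reduction to the Grassmannian}\label{sec:reduction}

We use rational cohomology, and projective bundles parametrize lines. Set $J:=\Pic^d(C)$ and let $\nu\colon C\times J\to J$ be the projection. Let $\cP$ be the Poincar\'e bundle, normalized to be trivial on $\{p\}\times J$ for some $p\in C$. For $q\in C$, write $\cP_q$ for its restriction to $\{q\}\times J$. Since $C$ is connected, every $\cP_q$ is topologically trivial. We recall three standard facts.

\begin{enumerate}
\item[(a)] The projective scheme $G^r_d(C)$ represents the following functor: a $T$-point is a morphism $T\to J$, together with a locally free subsheaf of $\nu_*\cP_T$ of rank $r+1$ whose fibre at each $t\in T$ injects into $H^0(C,\cP_t)$, see \cite[IV, \S3]{ACGH}. We denote the universal subsheaf also by $\cS$.
\item[(b)] If $C$ is general, then for every $e$ the scheme $G^r_e(C)$ is either empty or smooth of pure dimension $\rho(g,r,e)$, see \cite{GH,gieseker} or \cite[V, \S1]{ACGH}.
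\item[(c)] For a divisor $\Gamma$ on $C$, Grothendieck-Riemann-Roch gives
\[
\ch\bigl(\nu_!\,\cP(-\Gamma)\bigr)=(d-\deg\Gamma-g+1)-\theta,
\]
where $\theta$ is the class of the theta divisor, see \cite[VIII, \S2]{ACGH}. In terms of a symplectic basis $a_1,b_1,\ldots,a_g,b_g$ of $H^1(J,\mathbb Z)$, we have $\theta=\varepsilon_1+\cdots+\varepsilon_g$ with $\varepsilon_i=a_ib_i$. Thus $\varepsilon_i^2=0$ and $\int_J\varepsilon_1\cdots\varepsilon_g=1$.
\end{enumerate}

\begin{prop}\label{prop:reduction}
Let $C$ be a general curve of genus $g$. For any polynomial $\Phi(\cS)$ in the Chern classes of $\cS$, we have
\[
\int_{G^r_d(C)}\Phi(\cS)=\int_{\Gr(r+1,d+1)}\sigma_{1^r}^g\cdot\Phi(\cS).
\]
\end{prop}

\begin{proof}
Let $\Gamma=q_0+\cdots+q_d$ be a sum of $d+1$ distinct points of $C$. For every $L\in J$, the line bundle $L(-\Gamma)$ has degree $-1$, so $h^0(L(-\Gamma))=0$ and $h^1(L(-\Gamma))=g$. Therefore
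\[
\cA:=\cP_{q_0}\oplus\cdots\oplus\cP_{q_d}\qquad\text{and}\qquad\cF:=R^1\nu_*\,\cP(-\Gamma)
\]
are vector bundles on $J$ of ranks $d+1$ and $g$, and after any base change $T\to J$, restriction to $\Gamma$ gives an exact sequence
\[
0\longrightarrow\nu_*\cP_T\longrightarrow\cA_T\longrightarrow\cF_T.
\]
So a subsheaf as in (a) is the same as a subbundle of $\cA_T$ of rank $r+1$ mapping to zero in $\cF_T$. In other words, $G^r_d(C)$ is the zero scheme of the composition $\cS\to\cA\to\cF$ on the Grassmann bundle $\Gr(r+1,\cA)$. By (b), it has the expected dimension $g+(r+1)(d-r)-(r+1)g=\rho$. Its class is thus the top Chern class of $\cS^\vee\otimes\cF$.

By (c), we have $\ch(\cF)=g+\theta=e^{\varepsilon_1}+\cdots+e^{\varepsilon_g}$, so we may take $\varepsilon_1,\ldots,\varepsilon_g$ as Chern roots of $\cF$. Let $t_0,\ldots,t_r$ be Chern roots of $\cS^\vee$. Since $\varepsilon_i^2=0$, we obtain
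\begin{equation}\label{eq:class}
[G^r_d(C)]=\prod_{i=1}^g\prod_{j=0}^r(t_j+\varepsilon_i)=\prod_{i=1}^g\bigl(c_{r+1}(\cS^\vee)+\varepsilon_i\,c_r(\cS^\vee)\bigr).
\end{equation}
Finally, $\cA$ is topologically trivial. Hence $\Gr(r+1,\cA)$ is identified, as an oriented manifold over $J$, with $J\times\Gr(r+1,d+1)$, in such a way that $\cS$ is pulled back from the second factor. Integrating \eqref{eq:class} over $J$ extracts the coefficient of $\varepsilon_1\cdots\varepsilon_g$, which is $c_r(\cS^\vee)^g=\sigma_{1^r}^g$.
\end{proof}

\section{Counting maps on the smooth curve}\label{sec:count}

In this section, we assume one of the hypotheses of Theorem \ref{thm:main}. We express the incidence conditions as the vanishing of a section of a vector bundle, and check that its zeros are exactly the maps to be counted.

\subsection{The incidence conditions}

Consider the projective bundle
\[
X:=\bP\bigl(\cS^{\oplus(r+1)}\bigr)\longrightarrow G^r_d(C),
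\]
and let $H:=c_1(\cO_X(1))$. A point of $X$ is a linear series $(L,V)$ together with a non-zero tuple $f=(f_0,\ldots,f_r)$ of elements of $V$, up to scaling. By (b) and \eqref{eq:rho}, $X$ is smooth of pure dimension $\rho+r^2+2r=rn$.

The space $M_d$ of non-degenerate morphisms $C\to\bP^r$ of degree $d$ is the open subset of $X$ where the $f_j$ are linearly independent and have no common zero. The same description applies in degree $d-b$, and shows that $M_{d-b}$ is either empty or smooth of pure dimension
\begin{equation}\label{eq:dimM}
\rho(g,r,d-b)+r^2+2r=rn-(r+1)b.
\end{equation}

Regard each $y_i$ as a line in $\bC^{r+1}$. Evaluating $f$ at the points $x_i$ defines a section of the rank $rn$ vector bundle
\begin{equation}\label{eq:bundle}
\bigoplus_{i=1}^n\cO_X(1)\otimes\cP_{x_i}\otimes\bigl(\bC^{r+1}/y_i\bigr).
\end{equation}
Let $Z\subseteq X$ be its zero scheme. Its points are those for which, after trivializing $L$ at $x_i$, the vector $f(x_i)\in\bC^{r+1}$ lies in $y_i$ for every $i$. The hypotheses of Theorem \ref{thm:main} are used only in the next lemma.

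\begin{lem}\label{lem:nosection}
For general $x_1,\ldots,x_n\in C$, there is no $(L,V)\in G^r_d(C)$ such that $V$ contains a non-zero section vanishing at $n-1$ of the points $x_i$.
\end{lem}

\begin{proof}
If $d\ge rg+r$, then $n-1>d$, and there is nothing to prove. If $n=r+2$ or $r=1$, then $\rho+r=r(n-r-1)=n-2$. The divisors of all the $g^r_d$'s on $C$ are parametrized by $\bP(\cS)$, which thus has dimension $n-2$. Each divisor contains only finitely many $(n-1)$-tuples of points, so the tuples that occur are not dense in $C^{n-1}$.
\end{proof}

\begin{lem}\label{lem:zeros}
For general $x_i$ and $y_i$, the scheme $Z$ consists of $L_{g,r,d}$ reduced points.
\end{lem}

\begin{proof}
Choose the $x_i$ as in Lemma \ref{lem:nosection}, and let $(L,V,f)$ be a point of $Z$.

We first show that the $f_j$ are linearly independent. Suppose that they span a subspace $W\subseteq V$ of dimension $k$, where $1\le k\le r$. Then all of the vectors $f(x_i)$ lie in the $k$-dimensional subspace of $\bC^{r+1}$ cut out by the linear relations among the $f_j$. Any $k+1$ of the lines $y_i$ are independent, so $f(x_i)\ne0$ for at most $k$ indices $i$. Thus, all sections in $W$ vanish at some $n-k$ of the points $x_i$. As $\dim W=k$, some non-zero section in $W$ vanishes at $k-1$ of the remaining points as well, contradicting Lemma \ref{lem:nosection}.

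Next, suppose that the $f_j$ have a base divisor of degree $b>0$. Removing it, we obtain a point of $M_{d-b}$ which sends $x_i$ to $y_i$ for all $i$ in a set $I$ of at least $n-b$ indices. By \eqref{eq:dimM}, we have $\dim M_{d-b}<r(n-b)\le r|I|$, so the evaluation map $M_{d-b}\to(\bP^r)^I$ is not dominant. There are only finitely many pairs $(b,I)$, so this does not occur for general $y_i$.

Therefore $Z$ is contained in $M_d$, where it is the scheme-theoretic fibre over $(y_1,\ldots,y_n)$ of the evaluation map $M_d\to(\bP^r)^n$. The source and target are smooth of dimension $rn$, so this fibre is finite and reduced by generic smoothness. It contains every morphism counted by $L_{g,r,d}$, because the $y_i$ span $\bP^r$, which forces such a morphism to be non-degenerate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:zeros}, $L_{g,r,d}$ is the degree of the top Chern class of \eqref{eq:bundle}. This class is $H^{rn}$, since $c_1(\cP_{x_i})=0$. The powers of $H$ push forward to the Segre classes of $\cS^{\oplus(r+1)}$, so Proposition \ref{prop:reduction} gives
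\begin{equation}\label{eq:segre}
L_{g,r,d}=\int_XH^{rn}=\int_{G^r_d(C)}c(\cS)^{-(r+1)}=\int_{\Gr(r+1,d+1)}\sigma_{1^r}^g\cdot c(\cS)^{-(r+1)}.
\end{equation}
On the Grassmannian, $c(\cS)^{-(r+1)}=(1+\sigma_1+\sigma_2+\cdots)^{r+1}$. Only its component of degree $(r+1)(d-r)-rg$ contributes, and this is the sum in \eqref{eq:main}. \qed

\begin{rem}
The proof of Lemma \ref{lem:nosection} needs only the inequality $n-1>\min(d,\rho+r)$, and the three cases of Theorem \ref{thm:main} are exactly its solutions. Indeed, $n-1>d$ is equivalent to $d\ge rg+r$, because $r$ divides $d$, while $\rho+r-(n-1)=(r-1)(n-r-2)-1$ is negative if and only if $r=1$ or $n=r+2$.
\end{rem}

\section{Evaluation via Schur polynomials}\label{sec:schur}

Since $rg+r\ge g+r$, Theorem \ref{thm:large} follows from \eqref{eq:segre} and the next identity.

\begin{prop}
If $d\ge g+r$, then $\displaystyle\int_{\Gr(r+1,d+1)}\sigma_{1^r}^g\cdot c(\cS)^{-(r+1)}=(r+1)^g$.
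\end{prop}

\begin{proof}
We use the standard properties of the Schur polynomials $s_\lambda$ in $r+1$ variables, see \cite{fulton}. Let $t=(t_0,\ldots,t_r)$ be the Chern roots of $\cS^\vee$ and put $\mathbf 1=(1,\ldots,1)$. The class $s_\lambda(t)$ equals $\sigma_\lambda$ if $\lambda$ fits in the $(r+1)\times(d-r)$ rectangle, and is zero otherwise. The Cauchy identity gives
\[
c(\cS)^{-(r+1)}=\prod_{j=0}^r(1-t_j)^{-(r+1)}=\sum_\mu s_\mu(\mathbf 1)\,s_\mu(t).
\]
Suppose that $\lambda$ fits in the rectangle, and let $\lambda^c$ be its complement. By the duality of Schubert classes,
\[
\int_{\Gr(r+1,d+1)}s_\lambda(t)\cdot c(\cS)^{-(r+1)}=s_{\lambda^c}(\mathbf 1)=s_\lambda(\mathbf 1),
\]
where the last equality comes from the identity $s_{\lambda^c}(z)=(z_0\cdots z_r)^{d-r}s_\lambda(z_0^{-1},\ldots,z_r^{-1})$.

Now $\sigma_{1^r}^g=e_r(t)^g$, where $e_r$ is the elementary symmetric polynomial. By the Pieri rule, $e_r^g$ is a linear combination of Schur polynomials $s_\lambda$ for which $\lambda$ has at most $g\le d-r$ columns. By linearity, the integral equals $e_r(\mathbf 1)^g=(r+1)^g$.
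\end{proof}

\end{document}
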